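\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\rproj}[1]{\mathscr{P}(#1)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
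\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Genus of Forms over Semilocal Rings of Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a noetherian semilocal ring of dimension one and let $A$ be any finite unitary $R$-algebra. We identify the genus of a unimodular quadratic space over $A$ with the cokernel of a decomposition matrix modulo $2$, which depends only on the underlying module. We also prove that the size of the genus of an arbitrary system of forms is a finite power of $2$, provided $2$ lies in no non-maximal prime of $R$. Finiteness fails without this proviso, and it fails in dimension two. These results sharpen and extend a theorem of Bayer-Fluckiger and First on orders over principal ideal domains. They also show that the genus over a hereditary order need not be trivial, contrary to a statement of those authors, and they give its exact size. As an application, isometry descends along all finite projective extensions of odd rank.
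\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $R$ be a commutative noetherian semilocal ring, and write $\hat R_\frakp$ for the completion of its localization at a prime $\frakp$. If $X$ is a form, or a system of forms, over an $R$-algebra, its \emph{genus} $\gen(X)$ consists of the isometry classes of those $X'$ which are isometric to $X$ over $\hat R_\frakp$ for every $\frakp\in\Spec R$.

When $R$ is a principal ideal domain, Bayer-Fluckiger and First \cite{BF1} proved that $|\gen(X)|$ is a finite power of $2$ for unimodular quadratic spaces over $R$-orders, and also for systems of sesquilinear forms if $2\in R^\times$. Their main theorem \cite[Th.~5.1]{BF1}, which is stated for flat algebras in an abstract topological setting, expresses this number through the Dickson invariants of two isometry groups, but does not evaluate it in general. They further assert that the genus is trivial over hereditary orders.\footnote{Results of \cite{BF1} and \cite{BF2} are numbered as in the arXiv versions.} Later work has concentrated on the link with the Grothendieck--Serre conjecture over semilocal Dedekind domains; see \cite{BF2} and \cite{BFH} for hereditary orders, \cite{Guo} for reductive group schemes, and \cite{Zid} for Bruhat--Tits group schemes with connected generic fiber.

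\medskip

In this paper we compute the genus. We assume only that $\dim R=1$ and that the algebra $A$ is finitely generated as an $R$-module. Thus $R$ may be singular or non-reduced, and $A$ need not be flat. Let $S$ be the completion of $R$, let $F$ be the product of the localizations of $R$ at its non-maximal primes, and put $K=S\otimes_RF$.

Given a unimodular quadratic space $(P,[f])$ over $A$, let $A_1,\dots,A_m$ be the split-orthogonal simple factors of $A_K/\Jac(A_K)$ over which $P$ is nonzero (see section~\ref{sec:prelim} for the terminology). Let $D(P)$ be the matrix over $\F_2$ having one row for each \emph{self-dual} indecomposable summand $Q$ of $P_S$ or $P_F$, the $i$-th entry of this row being the length of $Q\otimes A_i$. We prove:
\begin{enumerate}
\item[(1)] $|\gen(P,[f])|=2^{\,m-\rank D(P)}$. In particular, this number does not depend on $[f]$ (Theorem~\ref{TH:formula}).
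\item[(2)] If $2$ lies in no non-maximal prime of $R$, then $|\gen(X)|$ is a finite power of $2$ for every system $X$ of bilinear and quadratic maps on a finitely generated $A$-module (Theorem~\ref{TH:main}).
\end{enumerate}
Statement (2) requires neither projectivity nor unimodularity, and it covers dyadic rings such as $\Z_{(2)}$. The two remaining hypotheses cannot be dropped:
\begin{enumerate}
\item[(3)] There are unimodular hermitian forms of infinite genus over an order over a discrete valuation ring of characteristic $2$, and over an order over a two-dimensional regular local ring containing $\Q$ (Theorems~\ref{TH:char-two} and~\ref{TH:dim-two}).
\end{enumerate}

Formula (1) shows that the assertion about hereditary orders in \cite[Th.~6.7, Th.~7.4]{BF1} is incorrect, and so is \cite[Th.~3.1]{BF2}, whose proof uses \cite{BF1}. Example~\ref{EX:quaternion} is a counterexample which can be checked by hand. In place of this assertion and its corollaries, we obtain:
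\begin{enumerate}
\item[(4)] Over a hereditary order, the size of the genus of a unimodular quadratic space is given by a closed formula, and it can be any power of $2$. Over a maximal order it is $1$, and if $\Char F\neq 2$, this also holds for non-unimodular hermitian forms (Theorems~\ref{TH:hereditary} and~\ref{TH:maximal}).
\item[(5)] For arbitrary $A$, unimodular quadratic spaces that become isometric over a finite projective extension of $R$ of odd rank are isometric. The same holds for systems when $2\in R^\times$ (Theorem~\ref{TH:springer}).
\end{enumerate}
We also determine exactly when cancellation holds (Corollary~\ref{CR:cancel}).

\medskip

The overall strategy, namely, passing to double cosets and approximating reflections, is that of \cite{BF1}. The main new ingredient is a formula for the behavior of the Dickson map under an arbitrary extension of scalars (Theorem~\ref{TH:dickson}). Its proof uses the quasi-reflections of Reiter \cite{Reiter} and First \cite{First}. Stable versions of such patching arguments are classical in $L$-theory \cite{Wall}. They do not determine the genus, because cancellation fails in our setting.

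\medskip

Sections~\ref{sec:prelim} and~\ref{sec:top} contain algebraic and topological preliminaries. The Dickson map is studied in section~\ref{sec:reflections}, and the double cosets in section~\ref{sec:cosets}. We prove (1) and (2) in section~\ref{sec:genus}. Sections~\ref{sec:orders}, \ref{sec:applications} and~\ref{sec:infinite} are devoted to (4), (5) and (3), respectively.

\section{Preliminaries}\label{sec:prelim}

In this section $T$ is a commutative noetherian semilocal ring. A $T$-algebra is \emph{finite} if it is finitely generated as a module. Extension of scalars is indicated by a subscript. Our general references are \cite{Knus} and \cite[\S1]{BF1}.

\subsection{Quadratic Spaces}

A \emph{unitary $T$-algebra} $(A,\sigma,u,\Lambda)$ consists of a finite $T$-algebra $A$, a $T$-linear involution $\sigma$, a central element $u$ with $u^\sigma u=1$, and a $T$-submodule $\Lambda$ such that $a^\sigma\Lambda a\subseteq\Lambda$ for all $a\in A$ and
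\[
\Lambda^{\min}:=\{a-a^\sigma u: a\in A\}\ \subseteq\ \Lambda\ \subseteq\ \Lambda^{\max}:=\{a\in A:a^\sigma u=-a\}.
\]
When scalars are extended to $T'$, we replace $\Lambda$ by the image of $\Lambda\otimes T'$.

Let $\rproj{A}$ be the category of finitely generated projective right $A$-modules. For $P\in\rproj A$, the dual $P^*=\Hom_A(P,A)$ is a right module via $\sigma$, and $P$ is \emph{self-dual} if $P\cong P^*$. If $e$ is an idempotent, then $(eA)^*\cong e^\sigma A$. A sesquilinear form $f$ on $P$ determines
\[
h_f(x,y)=f(x,y)+f(y,x)^\sigma u\in A,\qquad \hat f(x)=f(x,x)+\Lambda\in A/\Lambda .
\]
Let $\Lambda_P$ be the group of forms for which both maps vanish, and let $[f]=f+\Lambda_P$. The pair $(P,[f])$ is a \emph{quadratic space}. It is \emph{unimodular} if $h_f$ induces an isomorphism $P\to P^*$. If $2\in T^\times$, quadratic spaces amount to $u$-hermitian forms.

When $T$ is complete local with residue field $k$, the following hold by \cite[Th.~2.2, \S3.4]{QSS}:
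\begin{enumerate}
\item[(L)] Unimodular quadratic spaces over $A$ which are isometric over $A_k$ are isometric.
\item[(C)] Unimodular quadratic spaces over $A$ cancel from orthogonal sums.
\end{enumerate}

\subsection{Systems of Forms}\label{ss:systems}

Fix a finite $T$-algebra $A$ and a $T$-module $N$. A \emph{system} over $A$ is a triple $X=(M,b,q)$, where $M$ is a finitely generated right $A$-module, $b:M\times M\to N$ is $T$-bilinear, and $q:M\to N$ is $T$-quadratic. Isometries are $A$-linear isomorphisms preserving $b$ and $q$, and $O(X)$ is the isometry group.

Quadratic spaces are systems with $N=A\oplus A/\Lambda$. A finite family of forms is a single form with values in a product. Infinite families of sesquilinear forms over an order over a principal ideal domain, as in \cite[\S7.1]{BF1}, are covered too, since a finitely generated submodule of $A^I$ then embeds in a finite subproduct.

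Let $\Theta M$ be the direct sum of $M\otimes_TM$ and the second divided power of $M$. This is a finitely generated $T$-module whose formation commutes with scalar extension, and a pair $(b,q)$ is the same as an element $\beta\in\Hom_T(\Theta M,N)$; see \cite{Roby}. We also write $X=(M,\beta)$, and $\phi^*\beta$ denotes the pullback of $\beta$ along a homomorphism $\phi$.

\subsection{Split-Orthogonal Factors}

If $A$ is a unitary $T$-algebra, then $A/\Jac(A)$ is a product of unitary algebras $(A_i,\sigma_i,u_i,\Lambda_i)$, each of which is a simple ring or a product of two simple rings exchanged by $\sigma_i$. We call these the \emph{factors} of $A$. A factor is \emph{split-orthogonal} if $A_i\cong \mathrm M_n(Z)$ for a field $Z$ fixed pointwise by $\sigma_i$, and $\Lambda_i$ is a $Z$-space of dimension $\binom n2$.

For an involution of the first kind on a central simple $Z$-algebra of degree $n$, the group $\Lambda^{\min}$ is a $Z$-space of dimension at least $\binom n2$ \cite[Pr.~2.6]{KMRT}. Hence
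\begin{equation}\label{EQ:small}
\dim_Z Z\Lambda\leq \tbinom n2\quad\Longrightarrow\quad \Lambda=\Lambda^{\min}\ \text{ and }\ \dim_Z\Lambda=\tbinom n2 .
\end{equation}

Let $\calI(A)$ index the split-orthogonal factors. For $Q\in\rproj A$, put
\[
d(Q)=\big(\length(Q\otimes_AA_i)\bmod 2\big)_{i\in\calI(A)}\in\F_2^{\calI(A)} .
\]
Then $d$ is additive and $d(Q^*)=d(Q)$. We write $\calI(P)$ for the set of $i\in\calI(A)$ with $P\otimes_AA_i\neq0$, so that $d(Q)\in\F_2^{\calI(P)}$ whenever $Q$ is a summand of $P$.

If $T$ is complete (e.g.\ artinian), then $A$ is semiperfect. In this case $\rproj A$ satisfies the Krull--Schmidt Theorem, and its indecomposable objects are the projective covers of the simple modules. For $j\in\calI(A)$, we denote by $Q_j$ the projective cover of the simple $A_j$-module. It is self-dual, and $d(Q_j)$ is the $j$-th basis vector.

\subsection{Pointed Algebras}\label{ss:pointed}

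A \emph{pointed $T$-algebra} is a unitary $T$-algebra $(E,\tau,1,\Gamma)$ together with an element $\ell$ satisfying $\ell+\ell^\tau=1$. We set
\[
O(E)=\{g\in E: g^\tau\ell g-\ell\in\Gamma\}.
\]
Since $\Gamma\subseteq\Lambda^{\max}$, every such $g$ satisfies $g^\tau g=1$, and $O(E)$ is a subgroup of $E^\times$. We say that $E$ \emph{represents} a system $X=(M,\beta)$ if we are given a $T$-linear map $E\to\End_A(M)$ inducing a group isomorphism $O(E_{T'})\to O(X_{T'})$ for every flat commutative $T$-algebra $T'$.

A unimodular quadratic space $(P,[f])$ is represented by its \emph{transfer}. Here $E=\End_A(P)$, the involution $\tau$ is adjoint to $h=h_f$, $\Gamma=h^{-1}\Lambda_P$ and $\ell=h^{-1}f$, forms being viewed as maps $P\to P^*$. Transfer commutes with scalar extension, the factors of $E$ are the nonzero algebras $\End_{A_i}(P\otimes_A A_i)$, and $\calI(E)=\calI(P)$; see \cite[\S1.5, Pr.~3.3]{BF1}. The correspondence $eP\leftrightarrow eE$ between summands of $P$ and of $E$ respects isomorphism, duality, scalar extension and $d$.

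The next construction is also known; compare \cite{Bayer}.

\begin{lem}\label{LM:adjoint}
If $2\in T^\times$, then every system is represented by a pointed $T$-algebra.
\end{lem}

\begin{proof}
A quadratic map is determined by its polar form, so after replacing $N$ with $N\oplus N$ we may assume $X=(M,b,0)$. Let $B=\End_A(M)$, and let $E\subseteq B\times B^{\mathrm{op}}$ be the subalgebra of pairs $(g,g')$ such that
\[
b(gx,y)=b(x,g'y)\quad\text{and}\quad b(g'x,y)=b(x,gy)\qquad\forall\,x,y\in M .
\]
It is the kernel of a linear map, so it commutes with flat scalar extension. Put $(g,g')^\tau=(g',g)$, $\Gamma=\Lambda^{\max}$ and $\ell=\frac12$. Then $O(E)=\{(g,g^{-1}):g\in O(X)\}$, and the first projection is the required map.
\end{proof}

\subsection{The Dickson Map}\label{ss:dickson}

Let $E$ be a pointed $T$-algebra and let $i\in\calI(E)$. Then $E_i=\End_Z(V)$, the involution is adjoint to a symmetric bilinear form $b_i$, and $\Gamma_i$ consists of those $a$ for which $b_i(v,av)=0$ for all $v\in V$. Thus $O(E_i)$ is the orthogonal group of the quadratic form $q_i(v)=b_i(v,\ell v)$, whose polar form is $b_i$.

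The classical Dickson invariant $g\mapsto\rank(1-g)\bmod2$ is a homomorphism $O(q_i)\to\F_2$, and its kernel consists of the points of the neutral component; see \cite[\S5.1]{First}. Letting $i$ vary, we get the \emph{Dickson map}
\[
\Delta=(\Delta_i)_i:O(E)\to\F_2^{\calI(E)} .
\]

\section{Completions and Topology}\label{sec:top}

\emph{From here until the end of section~\ref{sec:applications}, $R$ is a commutative noetherian semilocal ring of dimension one.}

The non-maximal primes of $R$ are minimal, so we can fix $t\in\Jac(R)$ lying in none of them. Then $R/tR$ is artinian. Put
\[
S=\varprojlim R/t^nR=\prod_{\frakm\text{ maximal}}\hat R_\frakm,\qquad
F=R[\tfrac1t]=\prod_{\frakp\text{ not maximal}}\hat R_\frakp,\qquad K=S[\tfrac1t].
\]
Two systems therefore have the same genus if and only if they are isometric over $S$ and over $F$. The rings $F$ and $K$ are artinian, and the maps $R\to S$ and $F\to K$ are faithfully flat. The residue fields of $F$ are fraction fields of one-dimensional domains. Hence they are infinite, and so are those of $K$.

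\begin{lem}\label{LM:exact}
For every $R$-module $V$, the sequence $0\to V\to V_S\oplus V_F\to V_K\to0$, whose last map is the difference, is exact.
\end{lem}

\begin{proof}
The kernel and cokernel of $R\to F$ are $t$-power torsion, so they do not change when tensored with $S$. As $S$ is flat, they map isomorphically to the kernel and cokernel of $S\to K$. This settles the case $V=R$. Since $K$ is flat over $R$, exactness survives tensoring with any $V$.
\end{proof}

If $V$ is finitely generated, we topologize $V_K$ by taking the images of the modules $t^nV_S$ as basic neighborhoods of $0$. Clearing denominators shows that $F$-linear maps $V_F\to V'_F$ extend to continuous maps $V_K\to V'_K$. In particular, the topology depends only on $V_F$. Applying Lemma~\ref{LM:exact} and multiplying by $t^n$, we see that $V_F$ is dense in $V_K$.

\begin{lem}\label{LM:units}
Let $E$ be a finite $F$-algebra. Then $E_K^\times$ is open in $E_K$, it is a topological group, and $E\cap E_K^\times=E^\times$.
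\end{lem}

\begin{proof}
Choose a finitely generated $R$-submodule $L$ spanning $E$ over $F$. After multiplying it by a power of $t$, we have $LL\subseteq L$, so $B=R\cdot1+L$ is a finite $R$-algebra with $B_F=E$. Multiplication in $B_K$ is continuous, and the sets $1+t^nB_S$ with $n\geq1$ are subgroups of $B_S^\times$. This gives the first two claims. The third holds by faithful flatness.
\end{proof}

\section{Reflections and the Dickson Map}\label{sec:reflections}

Throughout this section, $T\to T'$ is a homomorphism of commutative noetherian semilocal rings, and $E$ is a pointed $T$-algebra.

\subsection{Products of Two Reflections}

Put
\[
\calU(E)=\{g\in O(E):1-g\in E^\times\}.
\]
The Dickson map is constant on $\calU(E)$, with value $d(E)$. Part (i) of the next lemma is a form of the Cayley parametrization, and it shows that these elements are reflections in the sense of \cite{Reiter}. Part (ii) is akin to the generation theorems of \cite[\S5]{First}, and its proof uses Kneser's observation \cite{Kneser} that non-split algebras have no improper isometries.

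\begin{lem}\label{LM:two}
{\rm(i)} The map $c\mapsto1-c^{-1}$ is a bijection from $(\ell+\Gamma)\cap E^\times$ to $\calU(E)$.

{\rm(ii)} If the residue fields of $T$ are infinite, then $\ker\Delta=\calU(E)\,\calU(E)^{-1}$.
\end{lem}

\begin{proof}
(i) Let $c\in E^\times$ and $g=1-c^{-1}$. Since $c^\tau\ell\equiv\ell^\tau c$ modulo $\Gamma$,
\[
c^\tau(g^\tau\ell g-\ell)c=\ell-c^\tau\ell-\ell c\equiv\ell-c\pmod\Gamma .
\]
The claim follows because $c^\tau\Gamma c=\Gamma$.

(ii) One inclusion is clear. Given $g\in\ker\Delta$, we must find $s\in\calU(E)$ with $gs\in\calU(E)$. By (i), this means finding
\begin{equation}\label{EQ:problem}
c\in\ell+\Gamma\quad\text{such that $c$ and $(1-g)c+g$ are units.}
\end{equation}
It suffices to solve \eqref{EQ:problem} in each factor $E_i$. This factor is finite-dimensional over an infinite field $k$, and the solutions form a Zariski open subset of an affine space over $k$. We may therefore extend scalars to $\bar k$, and then pass to a factor $E'$ of $E_i\otimes_k\bar k$.

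If the involution of $E_i$ is nontrivial on the center, there is a central $z$ with $z-z^\tau$ invertible. This persists in $E'$, so $E'$ is a product of two matrix algebras and $O(E')=\mathrm{GL}_n(\bar k)$.

Otherwise, $E_i$ is central simple of some degree $n$ over a field $Z$, and $E'=E_i\otimes_Z\bar k$ for an embedding $Z\to\bar k$. The form parameter of $E'$ is $\Lambda^{\min}$ or $\Lambda^{\max}$. Indeed, these coincide if $\Char k\neq2$, and if $\Char k=2$, their quotient is a Frobenius twist of an $n$-dimensional standard representation of $E'^\times$, hence irreducible. Thus either $O(E')=\mathrm{Sp}_n(\bar k)$, or $E'$ is split-orthogonal and $O(E')=\mathrm O_n(\bar k)$.

In the last case, $1-g$ has even rank in $E'$. If $E_i$ is split, this is because $E_i$ is split-orthogonal by \eqref{EQ:small}, and $\Delta_i(g)=0$. If it is not, then the rank is a multiple of the index of $E_i$, which is even \cite[Cor.~2.8]{KMRT}.

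So in all cases $g$ lies in the neutral component of $O(E')$. The open subset $\calU(E')$ is nonempty: it contains $-1$ if $\Char k\neq2$, and if $\Char k=2$, the group is $\mathrm{GL}_n$, $\mathrm{Sp}_{2r}$ or $\mathrm O_{2r}$, and a general element of a maximal torus does not have $1$ as an eigenvalue. Let $C$ be a component of $O(E')$ meeting $\calU(E')$. Then $C=g^{-1}C$ also meets $g^{-1}\calU(E')$. As $C$ is irreducible, $\calU(E')\cap g^{-1}\calU(E')\neq\emptyset$, and \eqref{EQ:problem} is solvable in $E'$.
\end{proof}

We deduce a version of the weak approximation theorem \cite[Th.~3.4]{BF1} which needs no projectivity assumptions.

\begin{cor}\label{CR:approx}
If $E$ is a pointed $F$-algebra, then the closure of $O(E)$ in $O(E_K)$ contains the kernel of the Dickson map of $E_K$.
\end{cor}

\begin{proof}
Since $\Gamma$ is dense in $\Gamma_K$, Lemmas~\ref{LM:units} and~\ref{LM:two}(i) show that $\calU(E)$ is dense in $\calU(E_K)$. Now apply Lemma~\ref{LM:two}(ii) over $K$.
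\end{proof}

\subsection{The Dickson Map and Scalar Extension}

We shall use the following fact twice. If $E$ is semiperfect, $e$ is a primitive idempotent and $c\in e^\tau Ee\setminus\Jac(E)$, then left multiplication by $c$ is an isomorphism $eE\to e^\tau E$. This holds because the induced map of simple quotients is nonzero.

\begin{lem}\label{LM:quasi}
Assume that $E$ is semiperfect. For each $j\in\calI(E)$, there is $s_j\in O(E)$ such that $\Delta((s_j)_{T'})=d((Q_j)_{T'})$ for every $T'$. In particular, $\Delta:O(E)\to\F_2^{\calI(E)}$ is onto.
\end{lem}

\begin{proof}
With the notation of~\ref{ss:dickson}, choose $v$ with $q_j(v)\neq0$, and lift a projection onto $Zv$ to a primitive idempotent $e\in E$. Then $eE\cong Q_j$, and $c=e^\tau\ell e$ is not in $\Jac(E)$ because $b_j(v,cv)=q_j(v)$. Hence there is $a\in eEe^\tau$ with $ac=e$ and $ca=e^\tau$. Put $s_j=1-a$. Since $a^\tau\ell a=a^\tau ca=a^\tau$, we have
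\[
s_j^\tau\ell s_j-\ell=a^\tau-a^\tau\ell-\ell a=(\ell a)^\tau-\ell a\in\Gamma .
\]
Finally, $aE=eE$, so $1-s_j$ and $e$ have the same rank in every factor of $E_{T'}$.
\end{proof}

\begin{thm}\label{TH:dickson}
Assume that $E$ is semiperfect. Then for all $g\in O(E)$,
\[
\Delta(g_{T'})=\sum_{j\in\calI(E)}\Delta_j(g)\,d\big((Q_j)_{T'}\big).
\]
\end{thm}

\begin{proof}
Both sides are homomorphisms in $g$, and they agree on the elements $s_j$. These generate $O(E)$ modulo $\ker\Delta$, so it remains to show that $\Delta(g)=0$ implies $\Delta(g_{T'})=0$. We prove this without assuming that $E$ is semiperfect.

If the residue fields of $T$ are infinite, the claim follows from Lemma~\ref{LM:two}(ii), because $\calU(E)$ maps into $\calU(E_{T'})$, where $\Delta$ is constant.

In general, let $T(x)$ be the localization of $T[x]$ at the polynomials whose coefficients generate the unit ideal. It is a noetherian semilocal ring, functorial in $T$, whose residue fields are the fields $k(x)$ with $k$ a residue field of $T$. The factors of $E_{T(x)}$ are the algebras $E_i\otimes_kk(x)$. A purely transcendental extension preserves the index, so by \eqref{EQ:small}, $E_i\otimes_kk(x)$ is split-orthogonal if and only if $E_i$ is. Ranks are preserved as well. Thus, replacing $T\to T'$ by $T(x)\to T'(x)$ changes neither $\Delta(g)$ nor $\Delta(g_{T'})$, and we are back in the previous case.
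\end{proof}

\subsection{Self-Dual Modules}

The remaining self-dual modules contribute nothing after scalar extension.

\begin{lem}\label{LM:self-dual}
Assume that $E$ is semiperfect, and let $Q\in\rproj E$ be indecomposable, self-dual, and not isomorphic to any $Q_j$ with $j\in\calI(E)$. Then $d(Q_{T'})=0$.
\end{lem}

\begin{proof}
Write $Q=eE$, and let bars denote reduction modulo $\Jac(E)$. Since $Q$ is self-dual, $\bar e$ lies in a factor $B$ which is simple as a ring. By assumption, $B$ is not split-orthogonal.

We claim that $\bar e^\tau\bar\Gamma\bar e\neq0$. Suppose otherwise. Then all elements of $\bar e^\tau B\bar e$ are fixed by $\tau$. Take a nonzero element $a$ of this set. For $\delta$ in the division ring $\bar eB\bar e$ we get $a\delta=\delta^\tau a$, hence
\[
a\delta\delta'=\delta^\tau\delta'^\tau a=(\delta'\delta)^\tau a=a\delta'\delta .
\]
So $\bar eB\bar e$ is a field. Likewise $za=z^\tau a$ for central $z$. Therefore $B=\End_Z(V)$, and $\tau$ is adjoint to a bilinear form $b$. If $v$ spans $\bar eV$, then $b(xv,\gamma xv)=0$ for all $x\in B$ and $\gamma\in\bar\Gamma$. Thus all the forms $b(\,\cdot\,,\gamma\,\cdot\,)$ are alternating, and $B$ is split-orthogonal by \eqref{EQ:small}, a contradiction.

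Choose $\gamma\in e^\tau\Gamma e\setminus\Jac(E)$. It induces an isomorphism $eE\to e^\tau E$. In a split-orthogonal factor $\End_Z(V)$ of $E_{T'}$, the form $b_i(\,\cdot\,,\gamma\,\cdot\,)$ is therefore nondegenerate on $eV$. It is alternating because $\gamma\in\Gamma$, so $\dim eV$ is even.
\end{proof}

\begin{cor}\label{CR:image}
If $E$ is semiperfect, then
\[
\{\Delta(g_{T'}):g\in O(E)\}=\{d(Q_{T'}):Q\in\rproj E\text{ self-dual}\},
\]
and this group is spanned by the vectors $d(Q_{T'})$ with $Q$ self-dual and indecomposable.
\end{cor}

\begin{proof}
A self-dual module is a sum of self-dual indecomposable modules and a module $Q\oplus Q^*$, and the latter contributes $0$. Apply Lemma~\ref{LM:quasi}, Theorem~\ref{TH:dickson} and Lemma~\ref{LM:self-dual}.
\end{proof}

\section{Patching without Flatness}\label{sec:cosets}

Let $X=(M,\beta)$ be a system over a finite $R$-algebra $A$, and let $B=\End_A(M)$. We give $O_K:=O(X_K)$ the topology induced from $B_K$, and denote by $O_S$ and $O_F$ the images of $O(X_S)$ and $O(X_F)$ in $O_K$. The following adapts \cite[Th.~4.5, Lm.~5.3]{BF1} to our setting, in which $O(X_S)\to O_K$ need not be injective.

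\begin{prp}\label{PR:cosets}
{\rm(i)} There is a canonical bijection $\gen(X)\to O_S\backslash O_K/O_F$, and every system in $\gen(X)$ has base module isomorphic to $M$.

{\rm(ii)} The subgroup $O_S$ is open in $O_K$.
\end{prp}

\begin{proof}
(i) Given $X'\in\gen(X)$, choose isometries $\phi':X'_S\to X_S$ and $\psi':X'_F\to X_F$, and send $X'$ to the double coset of $\phi'_K\psi'^{-1}_K$. This is independent of the choices.

Suppose $X'$ and $X''$ have the same image. We can adjust the isometries so that $\phi'_K\psi'^{-1}_K=\phi''_K\psi''^{-1}_K$. Then $\phi''^{-1}\phi'$ and $\psi''^{-1}\psi'$ agree over $K$. By Lemma~\ref{LM:exact} for $V=\Hom_A(M',M'')$, both come from a homomorphism $M'\to M''$. It is an isometry because it becomes one over the faithfully flat algebra $S$.

Now let $g\in O_K$. By Lemma~\ref{LM:units}, $B_F^\times$ is dense in $B_K^\times$, and the image of $B_S^\times$ is open. Hence $g=\phi_K\psi_K^{-1}$ with $\phi\in B_S^\times$ and $\psi\in B_F^\times$. Since $g$ is an isometry, $\phi^*\beta_S$ and $\psi^*\beta_F$ agree over $K$. By Lemma~\ref{LM:exact} for $V=\Hom_R(\Theta M,N)$, they come from some $\beta'$. The system $(M,\beta')$ lies in $\gen(X)$ and maps to $O_SgO_F$.

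(ii) We may replace $N$ by the image of $\beta$. Then $W=\Hom_R(\Theta M,N)_S$ is finitely generated over $S$, so its $t$-power torsion is killed by some $t^n$ with $n\geq1$. It follows that $t^nW\to W[\frac1t]$ is injective. Let $\phi\in1+t^nB_S$ satisfy $\phi_K\in O_K$. Expanding $b(\phi x,\phi y)$ and $q(\phi x)$ shows that $\phi^*\beta_S-\beta_S\in t^nW$. This element vanishes over $K$, so it is zero, and $\phi\in O(X_S)$.
\end{proof}

\begin{remark}
The elements of $\Hom_R(\Theta M,N)$ that come from sesquilinear forms, hermitian forms or quadratic spaces form submodules compatible with flat scalar extension. Membership in them, as well as unimodularity, can be tested over $S$. Thus the genus of such an object does not change when it is regarded as a system.
\end{remark}

\section{The Genus Group}\label{sec:genus}

Call a system $X$ over a finite $R$-algebra \emph{tame} if either
\begin{enumerate}
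\item[(a)] $2$ lies in no non-maximal prime of $R$, or
\item[(b)] $X$ is a quadratic space which is unimodular over $R_\frakp$ for every non-maximal prime $\frakp$ containing $2$.
\end{enumerate}
In this case $X_F$ is represented by a pointed $F$-algebra: on each local factor of $F$, use Lemma~\ref{LM:adjoint} or transfer.

\begin{thm}\label{TH:main}
Let $X$ be a tame system, let $E$ be a pointed $F$-algebra representing $X_F$, and let $\Delta$ be the Dickson map of $O_K=O(E_K)$. Then $\Delta$ induces a bijection
\[
\gen(X)\ \longrightarrow\ \F_2^{\calI(E_K)}\big/\big(\Delta(O_S)+\Delta(O_F)\big).
\]
In particular, $|\gen(X)|$ is a finite power of $2$.
\end{thm}

\begin{proof}
The isomorphism $O(E_K)\to O_K$ comes from a linear map, so it is continuous. Hence $\ker\Delta\subseteq\overline{O_F}$ by Corollary~\ref{CR:approx}. By Proposition~\ref{PR:cosets}(ii), every double coset $O_SgO_F$ is open, and therefore also closed. It is thus stable under right multiplication by $\overline{O_F}$, so it is a union of fibers of $\Delta$. Since $\Delta$ is onto (Lemma~\ref{LM:quasi}), the double cosets are precisely the preimages of the cosets of $\Delta(O_S)+\Delta(O_F)$. We conclude by Proposition~\ref{PR:cosets}(i).
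\end{proof}

Let $A$ be a unitary $R$-algebra and let $P\in\rproj A$. We define the \emph{genus group} of $P$ by
\[
G(P)=\F_2^{\calI(P_K)}\big/\big\langle\, d(Q_K):\ Q\text{ a self-dual indecomposable summand of $P_S$ or $P_F$}\,\big\rangle .
\]
The relations are the rows of the matrix $D(P)$ of the introduction.

\begin{thm}\label{TH:formula}
For every unimodular quadratic space $(P,[f])$ over a unitary $R$-algebra, the Dickson map induces a bijection $\gen(P,[f])\to G(P)$. Consequently,
\[
|\gen(P,[f])|=2^{\,|\calI(P_K)|-\rank D(P)} .
\]
\end{thm}

\begin{proof}
Let $E$ be the transfer of $(P,[f])$ and apply Theorem~\ref{TH:main} to $E_F$. Both $E_S$ and $E_F$ are semiperfect, so Corollary~\ref{CR:image}, applied to $S\to K$ and $F\to K$, computes $\Delta(O_S)$ and $\Delta(O_F)$. The correspondence of~\ref{ss:pointed} turns the result into the relations defining $G(P)$.
\end{proof}

\begin{remark}
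When $2\in R^\times$, the same proof gives a bijection $\gen(X)\to G(E_E)$ for every system $X$, where $E$ is the $R$-algebra of Lemma~\ref{LM:adjoint}.
\end{remark}

\begin{example}
Take $(A,\sigma,u,\Lambda)=(R,\mathrm{id},1,0)$ and let $P$ be faithful, so that we are dealing with ordinary quadratic forms. All factors are split-orthogonal. Let $\mathcal G$ be the graph with vertex set $\Spec R$ and edge set $\Spec K$, in which a prime of $K$ joins the local factor of $S$ and the local factor of $F$ over which it lies. After deleting repeated rows, $D(P)$ is the incidence matrix of $\mathcal G$, so
\[
G(P)=\mathrm H^1(\mathcal G,\F_2).
\]
For instance, if $R$ is a local domain whose completion has $r$ minimal primes, then the genus of every nonzero unimodular quadratic space has $2^{r-1}$ classes. For earlier examples of rationally isometric forms over singular rings, see \cite{CRW}.
\end{example}

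\section{Hereditary and Maximal Orders}\label{sec:orders}

In this section $R$ is a principal ideal domain, so $F$ is its fraction field. If $A$ is a hereditary $R$-order, then $A_S$ is hereditary, $A_F$ and $A_K$ are semisimple, and all lattices over $A$ and $A_S$ are projective. Maximal orders are hereditary and stay maximal after completion. See \cite{Reiner} or \cite[\S2.1]{BF2} for these facts.

\subsection{Hereditary Orders}

Let $A$ be a unitary hereditary order and let $P\in\rproj A$. Call $i\in\calI(P_K)$ \emph{exceptional} if $P_S$ has no self-dual indecomposable summand $Q$ such that $Q_K$ is the simple $A_i$-module. Let $n_K$ be the number of exceptional indices, and let $n_F$ be the number of split-orthogonal factors $B$ of $A_F$ such that $B_K$ has an exceptional factor.

\begin{thm}\label{TH:hereditary}
If $(P,[f])$ is a unimodular quadratic space over a hereditary order $A$, then
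\[
|\gen(P,[f])|=2^{\,n_K-n_F}.
\]
If $A$ is maximal, then $|\gen(P,[f])|=1$.
\end{thm}

\begin{proof}
Let $Q$ be an indecomposable summand of $P_S$. Its image in a simple quotient of $Q_K$ is a lattice, hence projective, and so $Q_K$ is simple. The relations coming from $S$ therefore kill exactly the basis vectors with non-exceptional index, leaving a space of dimension $n_K$.

By Lemma~\ref{LM:self-dual}, the nonzero relations coming from $F$ are given by the simple modules of the split-orthogonal factors $B=\mathrm M_n(Z)$ of $A_F$ that occur in $P_F$. Since $B_K=\mathrm M_n(Z_K)$ is semisimple, such a relation is the sum of the basis vectors indexed by the factors of $B_K$. These sums have disjoint supports, and exactly $n_F$ of them involve an exceptional index. Now apply Theorem~\ref{TH:formula}.

If $A$ is maximal, any two full $A_S$-lattices in a simple $A_K$-module are isomorphic \cite[\S18]{Reiner}. Hence $Q\cong Q^*$ whenever $Q_K\cong Q_K^*$, and $n_K=0$.
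\end{proof}

\begin{example}\label{EX:triangular}
Suppose $R$ has $r$ maximal ideals. Let $A\subseteq\mathrm M_3(R)$ be the hereditary order of matrices that are upper triangular modulo $\Jac(R)$. Put $e_{ij}^\sigma=e_{4-j,4-i}$, $u=1$ and $\Lambda=\Lambda^{\min}$. Then $A_F$ is split-orthogonal. Over each $\hat R_\frakm$, the three modules $e_{ii}A$ become pairwise non-isomorphic indecomposable modules, and only the second is self-dual. The module $P=e_{11}A\oplus e_{33}A$ carries a hyperbolic form $[f]$, and it has $n_K=r$ and $n_F=1$. Thus $|\gen(P,[f])|=2^{r-1}$.
\end{example}

The genus can be nontrivial even when $R$ is a discrete valuation ring. We verify this directly.

\begin{example}\label{EX:quaternion}
Let $R=\Z_{(5)}$ and let $A=R[i]\oplus R[i]y$, where $i^2=-1$, $y^2=-5$ and $yi=-iy$. The radical of $A$ is the invertible ideal $yA$, so $A$ is hereditary. Define $(a+by)^\sigma=\bar a+by$, where the bar is complex conjugation. Then
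\[
(a+by)^\sigma(a+by)=a\bar a-5b\bar b+2\bar ab\,y .
\]
This expression equals $-1$ over $\Q$ for $a=0$ and $b=(2+i)/5$. It equals $-1$ over $\Z_5$ for $b=0$ and $a\in\Z_5$ a square root of $-1$. Over $R$, it equals $-1$ only if $\bar ab=0$, and then $a\bar a=-1$ or $5b\bar b=1$, both of which are impossible. The unimodular hermitian forms $\langle1\rangle$ and $\langle-1\rangle$ thus have the same genus but are not isometric.
\end{example}

\begin{remark}
These examples contradict \cite[Th.~6.2, Th.~6.7, Th.~7.4]{BF1} and \cite[Th.~3.1]{BF2}. The proof of the first of these results uses that $e$-reflections exist for every primitive idempotent $e$ on which the module is nonzero. However, an $e$-reflection over a ring $W$ can exist only if $eW\cong e^\sigma W$. This is the self-duality condition in Theorem~\ref{TH:formula}. The finiteness results of \cite{BF1} are not affected.
\end{remark}

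\subsection{Non-Unimodular Forms}

For maximal orders, the conclusion of \cite[Th.~7.4]{BF1} is valid, and the assumption $2\in R^\times$ can be weakened.

\begin{thm}\label{TH:maximal}
Let $A$ be a maximal order and assume $\Char F\neq2$. Then $|\gen(P,h)|=1$ for every $u$-hermitian form $(P,h)$ over $A$.
\end{thm}

\begin{proof}
Let $P^\perp$ be the radical of $h$. The lattice $P/P^\perp$ is projective, so $h$ is the orthogonal sum of the induced form on $P/P^\perp$ and the zero form on $P^\perp$. Both parts commute with flat scalar extension, and modules of the same genus are isomorphic by Proposition~\ref{PR:cosets}(i). We may therefore assume $P^\perp=0$. Then $h_F$ is unimodular, and we apply Theorem~\ref{TH:main} to its transfer $E$.

Let $\End_Z(V)$ be the factor of $E_K$ with index $i\in\calI(E_K)$, and let $\calO$ be the valuation ring of the complete field $Z$. The ring $A_S$ is a product of maximal orders, the one with index $i$ being a matrix algebra over $\calO$. Hence $\End_{A_S}(P_S)$ has a direct factor $\End_\calO(L)$, where $L$ is a full lattice in $V$. Choose $v\in L$ such that $q_i(v)$ has minimal valuation. Since $b_i(v,x)=q_i(v+x)-q_i(v)-q_i(x)$, the reflection
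\[
x\mapsto x-q_i(v)^{-1}b_i(v,x)\,v
\]
preserves $L$. Extended by the identity on the other factors, it is an element of $O_S$ whose Dickson invariant is the $i$-th basis vector. So $\Delta(O_S)=\F_2^{\calI(E_K)}$.
\end{proof}

\section{Cancellation and Extensions of Odd Rank}\label{sec:applications}

We return to general $R$ and an arbitrary unitary $R$-algebra $A$.

\subsection{Cancellation}

For $P,Q\in\rproj A$, the inclusion $\calI(P_K)\subseteq\calI(P_K\oplus Q_K)$ induces a homomorphism $G(P)\to G(P\oplus Q)$.

\begin{cor}\label{CR:cancel}
Let $(P,[f])$ and $(Q,[g])$ be unimodular quadratic spaces over $A$. The isometry classes of spaces $[f']$ with $[f']\perp[g]\cong[f]\perp[g]$ are in bijection with the kernel of $G(P)\to G(P\oplus Q)$. In particular, $[g]$ cancels if $Q$ is a summand of some $P^n$.
\end{cor}

\begin{proof}
Any such $[f']$ lies in $\gen(P,[f])$ by (C). Adding $[g]$ replaces a double coset representative $\phi$ by $\phi\oplus\mathrm{id}$, which has the same Dickson invariant. The first claim now follows from Theorem~\ref{TH:formula}. If $Q$ is a summand of $P^n$, the two groups have the same generators and relations.
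\end{proof}

In Example~\ref{EX:triangular} we have $G(P\oplus e_{22}A)=0$. Taking $r\geq2$, $2\in R^\times$ and the hermitian form $x^\sigma y$ on $e_{22}A$, we see that cancellation fails over hereditary orders, contrary to \cite[Cor.~7.6]{BF1}.

\subsection{Extensions of Odd Rank}

Let $R'$ be a commutative $R$-algebra which is finite projective, of odd rank at every prime. Gille and Neher \cite{GN} proved the stronger isotropy form of Springer's Theorem for ordinary quadratic forms over any semilocal ring, when $R'$ is \'etale or generated by one element. No such condition on $R'$ is needed below.

\begin{thm}\label{TH:springer}
{\rm(i)} Unimodular quadratic spaces over $A$ that are isometric over $R'$ are isometric.

{\rm(ii)} If $2\in R^\times$, the same holds for arbitrary systems over finite $R$-algebras.
\end{thm}

We need two lemmas. The first is the transfer argument of Bayer-Fluckiger and Lenstra \cite{BL}, which we repeat in order to cover characteristic $2$.

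\begin{lem}\label{LM:fields}
Let $k'/k$ be a field extension of odd degree. Unimodular quadratic spaces $(P,[f])$ and $(P',[f'])$ over a unitary $k$-algebra that are isometric over $k'$ are isometric.
\end{lem}

\begin{proof}
We may assume $k'=k(\alpha)$, of degree $2n+1$. Define a $k$-linear map $\lambda:k'\to k$ by $\lambda(1)=1$ and $\lambda(\alpha^i)=0$ for $1\leq i\leq2n$. The nondegenerate form $\lambda(xy)$ on $k'$ is $\langle1\rangle\perp b_0$, and $\alpha,\dots,\alpha^n$ span a lagrangian $W$ of $b_0$. Composing forms with $\mathrm{id}\otimes\lambda$ preserves isometries, and it takes $[f_{k'}]$ to $[f]\perp[f\otimes b_0]$. The last summand has the lagrangian $P\otimes W$, so it is the hyperbolic space on $P^n$. Since $P\cong P'$ by the Krull--Schmidt Theorem, we conclude by (C).
\end{proof}

Write $T'=T\otimes_RR'$ for $T\in\{S,F,K\}$. These are the rings attached to $R'$ in section~\ref{sec:top}. If $E$ is a pointed $R$-algebra, let $\Res:\rproj{E_{T'}}\to\rproj{E_T}$ denote restriction of scalars.

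\begin{lem}\label{LM:res}
{\rm(i)} $\Res$ takes self-dual modules to self-dual modules.

{\rm(ii)} There is a linear map $\nu:\F_2^{\calI(E_{K'})}\to\F_2^{\calI(E_K)}$ such that $\nu(d(Q'))=d(\Res Q')$ for all $Q'\in\rproj{E_{K'}}$.
\end{lem}

\begin{proof}
(i) We show that $\Res(Q'^*)\cong(\Res Q')^*$. By additivity, we may assume $Q'=eE_{T'}$ for an idempotent $e$. A module $Q\in\rproj{E_T}$ is determined by the numbers $\dim(Q\otimes B)$, where $B$ runs over the simple quotient rings of $E_T$ and the dimension is taken over the corresponding residue field of $T$. Moreover, $\dim(Q^*\otimes B^\tau)=\dim(Q\otimes B)$. So we must check that $e^\tau B^\tau_{R'}$ and $eB_{R'}$ have the same dimension. Applying $\tau$ identifies the first space with $B_{R'}e$. Now $B_{R'}$ is an Azumaya algebra over an artinian ring, and $B_{R'}e$ and $eB_{R'}$ are projective over this ring. Their ranks agree at every point, because the corresponding statement holds in a central simple algebra.

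(ii) Let $E_i=\mathrm M_n(Z)$ be a split-orthogonal factor of $E_K$, and write $Z_{R'}=\prod_jC_j$ with $C_j$ local with residue field $Z_j$. Each $\mathrm M_n(Z_j)$ is a split-orthogonal factor of $E_{K'}$. Since $Q'\otimes_{E_K}E_i$ is a projective module over $\prod_j\mathrm M_n(C_j)$, the $i$-th coordinate of $d(\Res Q')$ is $\sum_j\dim_Z(C_j)\,d(Q')_j$. This formula defines $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:springer}]
(i) Suppose $[f_{R'}]\cong[f'_{R'}]$. For every prime $\frakp$ with residue field $k(\frakp)$, the algebra $R'\otimes k(\frakp)$ has odd dimension, so it has a residue field of odd degree over $k(\frakp)$. By Lemma~\ref{LM:fields} and (L), $[f']$ lies in the genus of $[f]$.

Let $E$ be the transfer of $[f]$, and let $g\in O(E_K)$ represent the double coset of $[f']$. Let $Q\in\rproj{E_K}$ be the sum of the modules $Q_i$ with $\Delta_i(g)=1$. Then $\Delta(g)=d(Q)$, and $\Delta(g_{K'})=d(Q_{K'})$ by Theorem~\ref{TH:dickson}. The double coset of $g_{K'}$ is trivial, so Corollary~\ref{CR:image} gives self-dual modules $U\in\rproj{E_{S'}}$ and $V\in\rproj{E_{F'}}$ with
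\[
d(Q_{K'})=d(U_{K'})+d(V_{K'}).
\]
Apply $\nu$. Since $R'$ has odd rank, $d(\Res Q_{K'})=d(Q)$, and we get
\[
\Delta(g)=d((\Res U)_K)+d((\Res V)_K).
\]
By Lemma~\ref{LM:res}(i) and Corollary~\ref{CR:image}, the right side lies in $\Delta(O_S)+\Delta(O_F)$. Thus $[f']\cong[f]$ by Theorem~\ref{TH:main}.

(ii) Let $E$ represent $X$ (Lemma~\ref{LM:adjoint}). An isometry $X'_{R'}\cong X_{R'}$ yields a \v Cech cocycle in $O(X_{R'\otimes R'})=O(E_{R'\otimes R'})$. By faithfully flat descent, this is also the cocycle of a unimodular hermitian form over $(E,\tau)$ which becomes $\langle1\rangle$ over $R'$. By (i), the cocycle is a coboundary, so $X'\cong X$.
\end{proof}

\begin{remark}
Finiteness of $R'$ is essential. In Example~\ref{EX:triangular} with $r=3$, the algebra $R'=\prod_\frakm R_\frakm$ is faithfully flat and \'etale, with fibers of degree $1$ or $3$, and all four classes in the genus become isometric over $R'$. Thus \cite[Cor.~7.8]{BF1} fails as stated, although Theorem~\ref{TH:springer} proves it for finite $R'$ and all orders.
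\end{remark}

\section{Infinite Genera}\label{sec:infinite}

Both examples in this section consist of forms $\langle c\rangle$ over a commutative algebra with involution $(A,\sigma)$, where $c=c^\sigma$ is a unit. Two such forms $\langle c\rangle$ and $\langle c'\rangle$ are isometric if and only if $c/c'$ is a \emph{norm}, that is, of the form $\xi^\sigma\xi$.

\subsection{Characteristic Two}

The first example shows that tameness is needed in Theorem~\ref{TH:main}. It is built from the curve $Y^4=x+ax^2$, one of the nontrivial forms of the additive group studied by Russell \cite{Russell}.

\begin{lem}\label{LM:wound}
Let $k=\F_2(a)$ with $a$ transcendental. If $x,Y\in k(t)$ satisfy $x+ax^2=Y^4$, then $Y\in k$.
\end{lem}

\begin{proof}
Write $Y=p/q\neq0$ with $p,q\in k[t]$ coprime. The element $\rho=xq^2$ satisfies $\rho(q^2+a\rho)=p^4$, so it is integral over $k[t]$, hence a polynomial. The two factors on the left are coprime. Thus $\rho=\alpha m^4$ and $q^2+a\rho=\beta n^4$, where $m,n$ are coprime monic polynomials, $\alpha,\beta\in k^\times$, and $\alpha\beta$ is a fourth power.

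Apply $\partial=\partial/\partial a$ to $q^2=a\alpha m^4+\beta n^4$ to get $\partial(a\alpha)m^4=\partial(\beta)n^4$. The two coefficients do not both vanish, since $\partial(a\alpha\beta)=\alpha\beta\neq0$. Hence $m=n=1$, and $p$ and $q$ are constant.
\end{proof}

\begin{thm}\label{TH:char-two}
Let $k=\F_2(a)$ and $R=k[t]_{(t)}$. There is a commutative $R$-order with involution, of rank $6$, over which the hermitian form $\langle1\rangle$ has infinite genus.
\end{thm}

\begin{proof}
Let $A$ have basis $1,v_1,v_2,v_3,z_1,z_2$, with
\[
v_1^2=az_2,\qquad v_2^2=z_1,\qquad v_3^2=t^8z_2,
\]
and with all other products of the last five basis elements equal to $0$. Let $\sigma$ send $v_1$ to $v_1+z_2$ and $v_3$ to $v_3+z_1$, and fix the other basis elements. If $\xi\equiv r+xv_1+yv_2+wv_3$ modulo $(z_1,z_2)$, then
\[
\xi^\sigma\xi=r^2+(rw+y^2)z_1+(rx+ax^2+t^8w^2)z_2 .
\]
For $\lambda\in k$, put $c_\lambda=1+\lambda^4t^4z_2$, so that $c_\lambda c_\mu=c_{\lambda+\mu}$. Over a domain $T\supseteq R$, the equation $\xi^\sigma\xi=c_\lambda$ forces $r=1$ and $w=y^2$, and reduces to
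\[
x+ax^2=(t^2y+\lambda t)^4,\qquad x,y\in T.
\]
Over $k(t)$, it has the solution $x=0$, $y=\lambda/t$. Over $k[[t]]$, it has a solution with $y=0$ by Hensel's Lemma. Over $R$, a solution gives $t^2y+\lambda t\in k$ by Lemma~\ref{LM:wound}, which forces $\lambda=0$. The forms $\langle c_\lambda\rangle$ are therefore pairwise non-isometric members of $\gen\langle1\rangle$.
\end{proof}

\subsection{Dimension Two}

The second example exploits the divisor classes of a surface singularity, in the spirit of the locally trivial algebras of \cite{Oj}.

\begin{thm}\label{TH:dim-two}
There are a field $k$ of characteristic $0$ and a commutative algebra with involution, free of rank $8$ over $R=k[x,y]_{(x,y)}$, over which the hermitian form $\langle1\rangle$ has infinite genus.
\end{thm}

\begin{proof}
Let $c_1,c_2,\dots$ be indeterminates, and let $k$ be obtained from $\Q(c_1,c_2,\dots)$ by adjoining elements $s_n$ with $c_ns_n^2=c_n^2-1$. By Kummer theory, the $c_n$ are distinct in $k^\times/k^{\times2}$. Let $A$ be the domain $R[z_1,z_2,w]$, where
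\[
z_1^2=x^2+y^2,\qquad z_2^2=2xy,\qquad w^2=1+x,
\]
and let $\sigma$ change the signs of $z_1$, $z_2$ and $w$.

We first check that $\langle c_n\rangle\in\gen\langle1\rangle$. The identity
\[
(x-c_ny)^2-z_1^2=c_n(s_n^2y^2-z_2^2)
\]
shows that $c_n$ is the norm of $\xi=(x-c_ny+z_1)/(s_ny+z_2)$, which settles the prime $0$. If $\frakp$ has height one, then $A_\frakp$ is obtained from $R_\frakp$ by adjoining square roots of units and of at most one uniformizer, so it is a semilocal principal ideal domain. Let $\zeta\in A_\frakp$ define the divisor of zeros of $\xi$. Since $\xi^\sigma\xi$ is a unit, $\zeta^\sigma$ defines the divisor of poles, so $\xi\zeta^\sigma/\zeta$ is a unit of norm $c_n$. Finally, $1+x$ is a square in $k[[x,y]]$. Over this ring, $A$ thus acquires an idempotent $e$ with $e^\sigma=1-e$, and $c_n$ is the norm of $c_ne+e^\sigma$.

It remains to show that the constants which are norms from $A^\times$ lie in finitely many square classes. Let $C\subseteq\mathbb P^3_k$ be the curve $z_1^2=x^2+y^2$, $z_2^2=2xy$. It is the fiber product of two double covers of $\mathbb P^1$ with disjoint branch loci, so it is smooth and geometrically connected. The involution $\sigma$ acts on $C$. Define a homomorphism
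\[
\theta:\Pic(C)^\sigma\to k^\times/k^{\times2},\qquad \theta([D])=\xi^\sigma\xi\quad\text{where}\quad\Div\xi=D-D^\sigma .
\]
It is well defined, because changing $D$ by $\Div\zeta$ changes $\xi$ by a constant multiple of $\zeta/\zeta^\sigma$. Let $H\subseteq\Pic(C)$ be generated by the finitely many points with $x=0$. Then $\theta(H\cap\Pic(C)^\sigma)$ is finite.

Suppose $\eta\in A^\times$ and $\eta^\sigma\eta=c\in k^\times$. Since $x=w^2-1$, the fraction field of $A$ is $k(C)(w)$, the function field of $C\times\mathbb A^1$. On this surface $\Div\eta=D-D^\sigma$, where $D$ is the divisor of zeros.

If $p\in C$ and $x(p)\neq0$, then the functions $x,y,z_1,z_2$ are regular and vanish at $(p,1)$. Hence $A$ is contained in the local ring at $(p,1)$, and $\eta$ is a unit there. So the restriction $D_1$ of $D$ to $C\times\{1\}$ is defined, and its class lies in $H$.

The curve $C\times\{0\}$ is $\sigma$-stable, and $D$ and $D^\sigma$ have no common component, so this curve is a component of neither. Restricting to it, we obtain a divisor $D_0$ and a function on $C$ with norm $c$ and divisor $D_0-D_0^\sigma$. Since $\Pic(C\times\mathbb A^1)=\Pic(C)$, we have $[D_0]=[D_1]\in H$. The class of $c$ therefore belongs to $\theta(H\cap\Pic(C)^\sigma)$.
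\end{proof}

\end{document}
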